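\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\NN}{\mathbb N}
\newcommand{\MM}{\mathcal M}
\newcommand{\GN}{\mathcal N}
\newcommand{\pole}{{\perp\!\!\!\perp}}
\newcommand{\ppole}{{\perp\!\!\!\perp\!\!\!\perp}}
\newcommand{\forces}{\mathrel{[\!]\!\!-}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\Ch}{\mathsf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\kk}{\mathsf k}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\td}{\mathsf d}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\ii}{^{\mathrm{int}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rem}[1]{\par\smallskip\noindent{\small{\bfseries Remark.} #1\par}\smallskip}

\title{A diagonal use of quote, to well order $\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

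\begin{document}

\begin{abstract}
Krivine showed that proofs in classical analysis which appeal to a well
ordering of the reals can be compiled into programs, over any standard
realizability algebra. We give a short and complete proof of this theorem.
It has two ingredients:\\
-- A diagonal choice principle, realized by one call to the instruction
\emph{quote}. It shows that no real is added, without any chain condition
or sequence of dependent choices.\\
-- Forcing conditions which are simply bounded predicates, so that every
operation on them is an instance of comprehension.
\end{abstract}

\maketitle

\section*{Introduction}

A classical proof becomes a program once each of its axioms has been given
one. Classical realizability does this for the excluded middle, following
Griffin~\cite{Gr}, and for dependent choice, by means of the instruction
\emph{quote}~\cite{Kr03,Kr09}. A well ordering of $\mathbb R$ is harder,
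since it fails in some realizability models~\cite{Kr12}.

Krivine's solution~\cite{Kr11} is to change the algebra. From a standard
realizability algebra with an arbitrary pole, and its model $\MM$, he
builds a new algebra and a model $\GN$ with the same individuals, such that:

\smallskip\noindent
i) well orderings of the individuals and of $\mathcal P(\NN)$ are realized
in $\GN$;\\
ii) a realizer in $\GN$ of a first order formula, or of a formula of
analysis, can be converted into a realizer in $\MM$.

\smallskip\noindent
One can then take the term extracted from a given proof, compile it, and
link it with a program for the axiom which has been written once and for
all.

We prove this theorem again (theorems~\ref{wo} and~\ref{prog}), assuming no
result about realizability or forcing. Our conditions are not those
of~\cite{Kr11}, so $\GN$ is not literally the same model. The starting
algebra, the individuals and the conclusions are the same.

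The main difficulty is to show that $\GN$ has no new real. In~\cite{Kr11},
a countable downward chain condition is formulated and verified. A sequence
of conditions is then defined inside $\MM$, by least choices and an
inductive definition, and is shown to be total, single valued and
decreasing. Here we write down the final condition directly, by an ordinary
recursion in the ground model (lemma~\ref{sat}). At each stage a candidate
is proposed, and it is kept if it is compatible with what precedes. The
point is that the candidates can be fixed in advance: a program which
exhibits a condition that we have missed gives, by its own code, a stage at
which a suitable candidate was kept. This is lemma~\ref{diag}. We have not
found this lemma, or this use of it, in the literature.

The rest of the proof also becomes shorter. Since conditions are
predicates, there is no coding of countable sets, no calculus of
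expressions for the meet, and no well ordering of the continuum in the
ground model. Realizability in $\GN$ is exactly realizability of the
forcing relation in $\MM$, so no translation terms and no storage operators
are needed.

Several ideas are borrowed. The algebra of pairs (term, condition), the
transfer of first order formulas, and the plan of adding a generic chain to
a well founded relation of the ground model are those of~\cite{Kr11}.
Choosing witnesses by the code of a stack comes from~\cite{Kr03}, and
lemma~\ref{diag} is a variant of the non extensional choice obtained there.
Passing the proof of the current condition as a first argument, and
treating forcing by deductions in the base model, are due to
Miquel~\cite{Mi}; see also~\cite{Kr3,Ri}. The set theory behind the
construction is the classical collapse to $\omega_1$ by countable
conditions~\cite{Je}, and the recursion of lemma~\ref{sat} has the shape of
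Lindenbaum's lemma.

\rem{Two later constructions also realize a well ordering of $\mathbb R$.
One uses bar recursion~\cite{Kr15}; it relies on a continuity property of
a particular algebra, and on the structure theory of~\cite{Kr14}. The other
gives the full axiom of choice~\cite{Kr21}; it requires an instruction of
parallelism, which the pole must respect. They do not cover a standard
algebra with an arbitrary pole, which is the case treated here.}

\section{Realizability algebras}

This section fixes the framework of~\cite{Kr09,Kr11} and proves the few
standard facts that we use. The ground model satisfies ZFC.

A \emph{realizability algebra} has a set $\Lambda$ of terms, a set $\Pi$ of
stacks and a set of processes. From terms $\xi,\eta$ and a stack $\pi$, one
forms the terms $\xi\eta$ and $\kk_\pi$, the stack $\xi\cdot\pi$ and the
process $\xi\star\pi$. Application associates to the left. There are seven
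\emph{combinators} $I,K,E,W,C,B,\cc\in\Lambda$. The preorder $\succ$ is
generated by the rules:
\[
\begin{array}{ll}
\xi\eta\star\pi\succ\xi\star\eta\cdot\pi &
I\star\xi\cdot\pi\succ\xi\star\pi\\
K\star\xi\cdot\eta\cdot\pi\succ\xi\star\pi &
E\star\xi\cdot\eta\cdot\pi\succ\xi\eta\star\pi\\
W\star\xi\cdot\eta\cdot\pi\succ\xi\star\eta\cdot\eta\cdot\pi &
C\star\xi\cdot\eta\cdot\zeta\cdot\pi\succ\xi\star\zeta\cdot\eta\cdot\pi\\
B\star\xi\cdot\eta\cdot\zeta\cdot\pi\succ\xi(\eta\zeta)\star\pi\qquad &
\cc\star\xi\cdot\pi\succ\xi\star\kk_\pi\cdot\pi\\
\kk_\pi\star\xi\cdot\varpi\succ\xi\star\pi.
\end{array}
\]
The algebra comes with a \emph{pole} $\pole$: a set of processes which
contains the left side of a rule whenever it contains the right side. It
also comes with a set of \emph{proof-like} terms, which contains the
combinators and is closed under application.

\subsection*{$\lambda$-terms}

Let $t$ be built from variables and constants by application. We need a
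term $\lambda x\,t$, without $x$, such that for all values of the other
variables
\begin{equation}\label{beta}
\lambda x\,t\star\xi\cdot\pi\succ t[\xi/x]\star\pi .
\end{equation}
Any translation with this property will do, for instance that
of~\cite{Kr11}. Here is a short one. For $f$ without $x$, put
\[
L(f,x)=f,\qquad L(f,y)=K(fy),\qquad
L(f,uv)=W\,L\bigl(C\,L(Bf,u),\,v\bigr),
\]
where $y$ is a constant or a variable other than $x$. Then
$L(f,t)\star\xi\cdot\pi\succ f\star t[\xi/x]\cdot\pi$, by induction on $t$.
The first two cases are clear. In the third, writing $g=L(Bf,u)$ and
$u',v'$ for $u[\xi/x],v[\xi/x]$, the process reduces successively to
\[
L(Cg,v)\star\xi\cdot\xi\cdot\pi\succ Cg\star v'\cdot\xi\cdot\pi
\succ g\star\xi\cdot v'\cdot\pi\succ Bf\star u'\cdot v'\cdot\pi
\succ f\star u'v'\cdot\pi .
\]
So we can take $\lambda x\,t=L(I,t)$.

\subsection*{Realizability}

We use second order logic with several sorts. A \emph{sort} is any nonempty
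set, a \emph{function symbol} is any function from a product of sorts to a
sort, and a \emph{predicate} is any function from a product of sorts to
$\mathcal P(\Pi)$. A predicate variable ranges over all predicates of its
arity. Formulas are built with $\to$ and $\forall$. When its free variables
have been given values, a formula $F$ has a value $\|F\|\subset\Pi$. We
write $\xi\Vdash F$ if $\xi\star\pi\in\pole$ for all $\pi\in\|F\|$. The
value of an atomic formula is given by its predicate, and
\[
\|F\to G\|=\{\xi\cdot\pi\;;\ \xi\Vdash F,\ \pi\in\|G\|\},\qquad
\|\forall x\,F\|=\textstyle\bigcup_x\|F\|
\]
for both kinds of variables. This is the \emph{model} of the algebra.

We write $F,G\to H$ for $F\to(G\to H)$. The formula $\bot$ is
$\forall X\,X$, the symbols $\neg,\land,\lor,\leftrightarrow,\exists$ have
their classical definitions from $\to,\forall,\bot$, and $t=u$ is
$\forall Z(Zt\to Zu)$. \emph{Deductions} use the introduction and
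elimination rules for $\to$ and $\forall$, and Peirce's law. A predicate
variable may be instantiated by any formula. Proofs are denoted by
$\lambda$-terms, with $\cc$ for Peirce's law.

\begin{lem}[Adequacy]\label{adeq}
If $x_1:F_1,\dots,x_k:F_k\vdash t:F$ and $\xi_i\Vdash F_i$ for each $i$,
then $t[\vec\xi/\vec x\,]\Vdash F$.
\end{lem}

\begin{proof}
By induction on the deduction. The two rules for $\to$ follow from
$\xi\eta\star\pi\succ\xi\star\eta\cdot\pi$ and from~\eqref{beta}. The rules
for $\forall$ hold because a term realizes $\forall x\,F$ exactly when it
realizes every instance, and every formula defines a predicate. Finally,
let $\xi\Vdash(F\to G)\to F$ and $\pi\in\|F\|$. Then
$\kk_\pi\Vdash F\to G$, so $\xi\star\kk_\pi\cdot\pi\in\pole$ and
$\cc\star\xi\cdot\pi\in\pole$.
\end{proof}

A formula is \emph{valid} if a single proof-like term realizes it for all
values of its free variables. By adequacy, valid formulas are closed under
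deduction. To \emph{argue in the model} means to make a deduction from
valid formulas.

If $R$ is a relation of the ground model, with characteristic function
$1_R$, we write $\langle R(\vec x)\rangle$ for the equation
$1_R(\vec x)=1$. Put $\td=\lambda x\lambda e\,ex$.

\begin{lem}\label{ground}
\emph{i)} Suppose that $a\ne b$ or $\theta\Vdash F$. Then
$\td\theta\Vdash a=b\to F$.\\
\emph{ii)} A Horn clause $E_1,\dots,E_k\to E_0$ which is true in the ground
model is valid. Here the $E_i$ are equations, and $E_0$ may also be
$\bot$.\\
\emph{iii)} If $R$ is a well founded relation, the following formula is
valid:
\[
\forall x\bigl(\forall y(\langle yRx\rangle\to Xy)\to Xx\bigr)
\to\forall x\,Xx .
\]
\end{lem}

\begin{proof}
i) Let $e\Vdash a=b$ and $\pi\in\|F\|$. Choose a predicate $Z$ with
$Z(b)=\|F\|$ and, if $a\neq b$, with $Z(a)=\emptyset$. In both cases
$\theta\Vdash Za$, so $e\star\theta\cdot\pi\in\pole$.

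ii) The term $I$ realizes every true equation. Apply (i) $k$ times.

iii) Let $\mathsf Y=ww$ with $w=\lambda y\lambda f\,f(\td(yyf))$, so that
\[
\mathsf Yf\star\pi\succ\mathsf Y\star f\cdot\pi\succ
f\star\td(\mathsf Yf)\cdot\pi .
\]
Let $f$ realize the premise. We show by induction on $x$ that the last
process is in $\pole$ for all $\pi\in\|Xx\|$. The induction hypothesis
gives $\mathsf Yf\Vdash Xy$ whenever $yRx$. By (i),
$\td(\mathsf Yf)\Vdash\forall y(\langle yRx\rangle\to Xy)$, which is what
we need.
\end{proof}

\subsection*{Integers}

One sort $P\supset\NN$ is the sort of \emph{individuals}. The successor is
extended to a bijection $s:P\to P\setminus\{0\}$, and other numerical
functions are extended to $P$ arbitrarily. The formula $\Int(x)$, read
``$x$ is an integer'', is
$\forall X(\forall y(Xy\to Xsy),X0\to Xx)$. We write $\forall x\ii F$ for
$\forall x(\Int(x)\to F)$, and $\exists x\ii F$ for
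$\neg\forall x\ii\neg F$.

The numerals are $\underline 0=\lambda f\lambda x\,x$ and
$\underline{n+1}=\sigma\underline n$, where
$\sigma=\lambda n\lambda f\lambda x\,f(nfx)$. Adequacy gives
$\underline n\Vdash\Int(n)$. By lemma~\ref{ground}(ii) and induction,
$\Int(x)\to\langle x\in\NN\rangle$ is valid. Hence \emph{an equation which
is true on $\NN$ is valid for integer arguments}.

\begin{lem}\label{rec}
For every recursive function $f$, the formula
$\forall\vec x\,\ii\,\Int(f(\vec x))$ is valid.
\end{lem}

\begin{proof}
Composition and primitive recursion are handled by their equations and by
induction. Now let $m(\vec x)$ be the least $y$ such that $g(\vec x,y)=0$,
the lemma being known for $g$. Argue in the model, and suppose that
$\vec x$ are integers but $m=m(\vec x)$ is not. For an integer $y$ with
$\langle y\le m\rangle$, Horn clauses give $y=m$ if $g(\vec x,y)=0$, and
$\langle sy\le m\rangle$ if $g(\vec x,y)$ is a successor. The first case is
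excluded. By induction, $\langle y\le m\rangle$ holds for every integer
$y$. Then $\langle m-sy<m-y\rangle$ for every integer $y$, which
contradicts lemma~\ref{ground}(iii).
\end{proof}

\section{Standard realizability algebras}

In a \emph{standard} algebra, terms and stacks are freely generated from
countably many stack constants and instructions, and processes are pairs
$(\xi,\pi)$. The instructions include the combinators and the instruction
quote, written $\varsigma$. Given a numbering $\pi\mapsto n_\pi$ of the
stacks, the pole must also respect the rule
\[
\varsigma\star\xi\cdot\pi\succ\xi\star\underline{n_\pi}\cdot\pi .
\]
The proof-like terms are those built from instructions by application.
Other instructions may be present, such as the read and write instructions
of~\cite{Kr11}; we do not use them.

From now on, $\mathcal A$ is a standard algebra with an arbitrary pole, and
$\MM$ is its model. The set of individuals is $P=\mathcal P(\Pi)^\NN$, a
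subset of which is identified with $\NN$. For $a\in P$, put
$\|n\eps a\|=a(n)$ if $n\in\NN$, and $\|n\eps a\|=\emptyset$ otherwise. We
say that \emph{$a$ represents $X$} for the formula
$\forall n\ii(Xn\leftrightarrow n\eps a)$.

The restriction of a unary predicate $X$ to $\NN$ is an individual $a$, and
$\|Xn\|=\|n\eps a\|$ for $n\in\NN$. By lemma~\ref{ground}(i), $a$
represents $X$. Thus the following formula is valid in $\MM$:
\begin{equation}\tag{RPN}
\forall X\,\exists a\,(a\text{ represents }X).
\end{equation}

\subsection*{Diagonal choice}

Let $Q$ be a sort. For $k\in P$ and a predicate $Z$ on $Q$, we define
$c(k,Z)\in Q$. Suppose that $k$ is the number of a stack $\xi\cdot\rho$,
and that $\xi\underline k\Vdash Z(r)$ for some $r\in Q$. Then $c(k,Z)$ is
such an $r$. In all other cases it is arbitrary.

\begin{lem}[Diagonal choice]\label{diag}
Let $A$ be a predicate on $P\times Q$, and write $A_k$ for $A(k,\cdot)$.
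Then
\[
\varsigma\bigl(\lambda k\lambda x\lambda y\,yk(xk)\bigr)\ \Vdash\
\forall r\bigl(\forall k\ii A_k(r)\to\exists k\ii A_k(c(k,A_k))\bigr).
\]
\end{lem}

\begin{proof}
Let $\xi\Vdash\forall k\ii A_k(r)$,
$\eta\Vdash\forall k\ii\neg A_k(c(k,A_k))$ and $\pi\in\Pi$. Against the
stack $\xi\cdot\eta\cdot\pi$, the given term reduces to
$\eta\star\underline k\cdot\xi\underline k\cdot\pi$, where $k$ is the
number of this stack. We have $\xi\underline k\Vdash A_k(r)$. By the
definition of $c$, it follows that $\xi\underline k\Vdash A_k(c(k,A_k))$.
So the process is in $\pole$.
\end{proof}

\rem{The value $c(k,A_k)$ depends only on the $k$-th predicate of the
family. The later predicates may therefore be defined from it.}

\subsection*{Conditions}

Let $V=\omega_1\times P$. For $v=(\alpha,x)$, put $\rk v=\alpha$ and
$\delta v=x$. We write $u\lhd v$ for $\langle\rk u<\rk v\rangle$, and
$u\sim v$ for $u\lhd v\lor u=v\lor v\lhd u$. By lemma~\ref{ground}, $\lhd$
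is transitive and well founded in the model of any algebra. It need not be
total, even on elements with distinct first coordinates.

A \emph{condition} is a function $p:\alpha\times P\to\mathcal P(\Pi)$,
where $\alpha<\omega_1$. We call $\alpha$ its \emph{height} $h(p)$. From
now on $Q$ is the set of conditions. We extend $p$ to $V$ by $\emptyset$,
and write $v\eps p$ for the formula $\langle\rk v<h(p)\rangle\land p(v)$.

For a formula $F(v)$ and $\alpha<\omega_1$, let $\{v:F(v)\}_\alpha$ be the
restriction of $v\mapsto\|F(v)\|$ to $\alpha\times P$. This is a function
symbol, whose arguments are $\alpha$ and the other free variables of $F$.
By lemma~\ref{ground}(i), the formula
\[
u\eps\{v:F(v)\}_\alpha\ \leftrightarrow\
\langle\rk u<\alpha\rangle\land F(u)
\]
is valid in $\MM$. In each use below, $F(u)$ implies
$\langle\rk u<\alpha\rangle$ by a true Horn clause. The elements of the
condition are then exactly those which satisfy $F$.

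Let $\one$ be the unique condition of height $0$; it has no element. Put
\[
\{u\}=\{v:v=u\}_{\rk u+1},\qquad
pq=\{v:v\eps p\lor v\eps q\}_{\max(h(p),h(q))}.
\]
Note that $\one\one=\one$. We define the formulas
\[
p\subset q\ \equiv\ \forall v(v\eps p\to v\eps q),\qquad
\Ch[p]\ \equiv\ \forall u\forall v(u\eps p,\,v\eps p\to u\sim v),
\]
and read $\Ch[p]$ as ``$p$ is a chain''. In $\MM$, $\one$ is a chain, and a
condition included in a chain is a chain.

\begin{lem}\label{cond}
The following formulas are valid in $\MM$:\\
\emph{i)} $\Ch[S]\to\Ch[T]$, where $S,T$ are products of variables and of
$\one$, and each variable of $T$ occurs in $S$;\\
\emph{ii)} $\Ch[p]\to\Ch[p\{(h(p),x)\}]$.
\end{lem}

\begin{proof}
i) We have $T\subset S$. \ ii) If $u\eps p$, then $u\lhd(h(p),x)$.
\end{proof}

\begin{lem}[Saturation]\label{sat}
With each condition $p$ and each predicate $D$ on $P\times Q$, we can
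associate a condition $q$ so that the following formulas are valid in
$\MM$:\\
\emph{i)} $p\subset q$ and $\Ch[p]\to\Ch[q]$;\\
\emph{ii)} $\forall n\ii\forall r\bigl(\Ch[qr],\,D(n,r)\to
\exists r'(r'\subset q\land D(n,r'))\bigr)$.
\end{lem}

\begin{proof}
Fix a recursive bijection $(n,k)\mapsto[n,k]$ from $\NN^2$ onto $\NN$. In
the ground model, put $p_0=p$ and, by recursion on $j=[n,k]$,
\begin{align*}
r_j&=c\bigl(k,\ r\mapsto\|\Ch[p_jr]\land D(n,r)\|\bigr),\\
p_{j+1}&=\{v:\ v\eps p_j\lor(\Ch[p_jr_j]\land v\eps r_j)\}_{h(p_jr_j)}.
\end{align*}
Put $p_j=r_j=\one$ for $j\in P\setminus\NN$. The ordinal
$\alpha=\sup_jh(p_j)$ is countable, and we set
\[
q=\{v:\ \exists j\ii(v\eps p_j)\}_\alpha .
\]
Thus $p_j,r_j,q$ are function symbols (with $p,D$ among their arguments),
and the equations above are valid for integer indices. We now argue
in~$\MM$.

i) For an integer $j$, the condition $p_{j+1}$ has the same elements as
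$p_jr_j$ if this is a chain, and the same elements as $p_j$ otherwise. By
induction, the $p_j$ increase, and they are all chains if $p$ is. Any two
elements of $q$ lie in some $p_i$ and $p_j$, hence both in $p_{i+j}$.

ii) Let $n$ be an integer, and suppose $\Ch[qr]$ and $D(n,r)$. Let
$A_k(r)$ be the formula $\Ch[p_{[n,k]}r]\land D(n,r)$. It holds for every
integer $k$, because $p_{[n,k]}\subset q$. Lemma~\ref{diag} gives an
integer $k$ such that $A_k(c(k,A_k))$. But $c(k,A_k)=r_j$, where $j=[n,k]$.
So we have $\Ch[p_jr_j]$ and $D(n,r_j)$. The first of these gives
$r_j\subset p_{j+1}\subset q$, and we take $r'=r_j$.
\end{proof}

\section{Forcing}

\subsection*{The algebra $\mathcal B$}

The terms, stacks and processes of $\mathcal B$ are the pairs $(\xi,p)$,
$(\pi,p)$ and $(\xi\star\pi,p)$, where the first component belongs to
$\mathcal A$ and $p\in Q$. Its proof-like terms are the pairs
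$(\theta,\one)$ with $\theta$ proof-like. Its pole $\ppole$ is defined by
\[
(\xi\star\pi,p)\in\ppole\iff
\xi\star\tau\cdot\pi\in\pole\ \text{ for every }\tau\Vdash\Ch[p].
\]
The operations are
\[
\begin{array}{ll}
(\xi,p)\cdot(\pi,q)=(\xi\cdot\pi,pq),\qquad &
(\xi,p)\star(\pi,q)=(\xi\star\pi,pq),\\
(\xi,p)(\eta,q)=(\ta\xi\eta,pq), & \kk_{(\pi,p)}=(\tb\kk_\pi,p),
\end{array}
\]
and each combinator $Z$ is interpreted by $(Z^*,\one)$. The terms
$\ta,\tb,Z^*$ are given by the table below, which has one line for each
rule of execution. In each line, $\gamma$ is a proof-like realizer of
$\Ch[S]\to\Ch[T]$, given by lemma~\ref{cond}(i).
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
& S & T\\[2pt]
\ta=\lambda x\lambda y\lambda m\;x(\gamma m)y & (pq)r & p(qr)\\
I^*=\lambda m\lambda x\;x(\gamma m) & \one(pr) & pr\\
K^*=\lambda m\lambda x\lambda y\;x(\gamma m) & \one(p(qr)) & pr\\
E^*=\lambda m\lambda x\lambda y\;\ta xy(\gamma m) & \one(p(qr)) & (pq)r\\
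W^*=\lambda m\lambda x\lambda y\;x(\gamma m)yy & \one(p(qr)) & p(q(qr))\\
C^*=\lambda m\lambda x\lambda y\lambda z\;x(\gamma m)zy &
  \one(p(q(q'r))) & p(q'(qr))\\
B^*=\lambda m\lambda x\lambda y\lambda z\;\ta x(\ta yz)(\gamma m) &
  \one(p(q(q'r))) & (p(qq'))r\\
\tb=\lambda k\lambda m\lambda x\;k(x(\gamma m)) & r(pq) & pr\\
\cc^*=\lambda m\lambda x\;\cc(\lambda k\;x(\gamma m)(\tb k)) &
  \one(pr) & p(rr)
\end{array}
\]

\begin{lem}
$\mathcal B$ is a realizability algebra.
\end{lem}

\begin{proof}
Proof-like terms are closed under application, because $\one\one=\one$. Now
write any rule of execution in $\mathcal B$. Its left side has the form
$(\xi\star\pi,S)$ and its right side has the form $(\xi'\star\pi',T)$, with
$S,T$ as in the corresponding line. By~\eqref{beta}, we have in
$\mathcal A$, for every term $\tau$,
\[
\xi\star\tau\cdot\pi\succ\xi'\star\gamma\tau\cdot\pi' .
\]
For instance, the first line and the last two give
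\begin{align*}
\ta\xi\eta\star\tau\cdot\pi&\succ\xi\star\gamma\tau\cdot\eta\cdot\pi,\\
\tb\kk_\pi\star\tau\cdot\xi\cdot\varpi&\succ\xi\star\gamma\tau\cdot\pi,\\
\cc^*\star\tau\cdot\xi\cdot\pi&\succ
\xi\star\gamma\tau\cdot\tb\kk_\pi\cdot\pi .
\end{align*}
If $\tau\Vdash\Ch[S]$, then $\gamma\tau\Vdash\Ch[T]$. So the left side is
in $\ppole$ whenever the right side is.
\end{proof}

\subsection*{The model $\GN$}

Let $\GN$ be the model of $\mathcal B$, with the same sorts and function
symbols as $\MM$. Its predicates take values in $\mathcal P(\Pi\times Q)$.
We denote its values by $\|F\|_\GN$ and its realizability relation by
$\Vvdash$. A predicate $Y$ of $\MM$ is read in $\GN$ as
$\vec x\mapsto Y(\vec x)\times\{\one\}$. This applies in particular to
$n\eps a$.

The predicates of $\GN$ of a given arity form a set, which is a sort for
$\MM$. For a formula $F$ of $\GN$, we can therefore define a predicate
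$F^+$ of $\MM$, whose arguments are $r\in Q$ and the free variables of $F$,
by $F^+(r)=\{\pi\;;\ (\pi,r)\in\|F\|_\GN\}$. The formula ``$p$ forces $F$''
of $\MM$ is
\[
p\forces F\ \equiv\ \forall r(\Ch[pr]\to F^+(r)).
\]
We then have
\begin{equation}\label{same}
(\xi,p)\Vvdash F\iff\xi\Vdash(p\forces F).
\end{equation}
Indeed, both sides say that $\xi\star\tau\cdot\pi\in\pole$ whenever
$(\pi,r)\in\|F\|_\GN$ and $\tau\Vdash\Ch[pr]$. In particular, \emph{$F$ is
valid in $\GN$ if and only if $\one\forces F$ is valid in $\MM$}.

\begin{lem}\label{clauses}
The following formulas are valid in $\MM$:\\
\emph{i)} $q\subset p,\ q\forces F\to p\forces F$, \ and \
$\neg\Ch[p]\to p\forces F$;\\
\emph{ii)} $(p\forces\forall x\,F)\leftrightarrow\forall x(p\forces F)$,
for both kinds of variables;\\
\emph{iii)} $(p\forces F\to G)\leftrightarrow
\forall q(q\forces F\to pq\forces G)$;\\
\emph{iv)} $(p\forces\bot)\leftrightarrow\neg\Ch[p]$, \ and \
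$(p\forces Y\vec x)\leftrightarrow(\Ch[p]\to Y\vec x)$ for a predicate $Y$
of $\MM$.
\end{lem}

\begin{proof}
(i) holds because a condition included in a chain is a chain. The two sides
of (ii) have the same value. By~\eqref{same}, the left side of (iii) has
the same value as
\[
\forall q\forall r\bigl(\Ch[p(qr)],\ q\forces F\to G^+(r)\bigr),
\]
and this is equivalent to the right side by lemma~\ref{cond}(i). The left
sides in (iv) have the same values as $\forall r\neg\Ch[pr]$ and
$\Ch[p\one]\to Y\vec x$.
\end{proof}

We shall use two consequences. If $F_1,\dots,F_k\to G$ is valid in $\GN$,
then, in $\MM$, a condition which forces the $F_i$ forces $G$. And to prove
that $\neg F$ is valid in $\GN$, it suffices to prove in $\MM$ that no
chain forces $F$.

\subsection*{First order formulas}

A formula whose predicate parameters come from $\MM$ has a meaning in both
models. We call it \emph{absolute} if
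$(p\forces F)\leftrightarrow(\Ch[p]\to F)$ is valid in $\MM$. Taking
$p=\one$, we see that an absolute formula is valid in $\GN$ if and only if
it is valid in $\MM$.

A formula is \emph{first order} if it is built from $\bot$, equations,
formulas $\Int(t)$ and predicates of $\MM$, by means of $\to$ and of
quantifiers over sorts.

\begin{lem}\label{abs}
\emph{i)} If $F$ is absolute, then for every $G$ the formula
$(p\forces F\to G)\leftrightarrow(F\to p\forces G)$ is valid in $\MM$.\\
\emph{ii)} Every first order formula is absolute.
\end{lem}

\begin{proof}
We use lemma~\ref{clauses} throughout.

i) Suppose that $p\forces F\to G$ and that $F$ holds. Then $\one\forces F$,
so $p\one\forces G$ and $p\forces G$. Conversely, suppose $F\to p\forces G$
and $q\forces F$. If $q$ is a chain, then $F$ holds, so $pq\forces G$. If
not, then $pq$ is not a chain, and again $pq\forces G$.

ii) The formula $\bot$ and the predicates of $\MM$ are absolute.
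Absoluteness is preserved by quantifiers over sorts and, by (i), by $\to$.
It remains to treat integers and equality.

Let $Y$ be the predicate of $\MM$ defined by $\Int$. The formulas $Y0$ and
$\forall y(Yy\to Ysy)$ are valid in $\MM$, and they are absolute by the
cases already treated. So they are valid in $\GN$, and so is
$\Int(x)\to Yx$. Hence $p\forces\Int(x)$ implies $p\forces Yx$, that is,
$\Ch[p]\to\Int(x)$. Conversely, $\Int(0)$ and
$\forall y(\Int(y)\to\Int(sy))$ are valid in $\GN$. Induction in $\MM$ then
gives $\Int(x)\to p\forces\Int(x)$. And $p\forces\Int(x)$ also holds if $p$
is not a chain.

The argument for equality is the same, with reflexivity in place of the two
closure properties, and the definition of $x=y$ in place of induction.
\end{proof}

\section{Well ordering on $\mathbb R$}

\subsection*{Conservation of reals}

\begin{thm}\label{rpn}
\emph{RPN} is valid in $\GN$.
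\end{thm}

\begin{proof}
Let $X$ be a unary predicate of $\GN$. We argue in $\MM$. Suppose that a
chain $p$ forces $\forall a\,\neg(a\text{ represents }X)$. Apply
lemma~\ref{sat} to $p$ and to the predicate
$D(n,r)\equiv(r\forces Xn)$. This gives a chain $q\supset p$. By RPN in
$\MM$, there is an individual $a$ such that, for all integers $n$,
\[
n\eps a\ \leftrightarrow\ q\forces Xn .
\]
Let $n$ be an integer. By lemma~\ref{abs}(i), $q$ forces $n\eps a\to Xn$.

We claim that $q$ also forces $Xn\to n\eps a$. Let $r\forces Xn$. We must
show that $qr\forces n\eps a$, that is, $\Ch[qr]\to n\eps a$. If $qr$ is a
chain, lemma~\ref{sat}(ii) gives $r'\subset q$ which forces $Xn$. Then
$q\forces Xn$, and so $n\eps a$.

Since $\Int(n)$ is absolute, it follows that $q$ forces ``$a$ represents
$X$''. But $q\supset p$ also forces the negation of this formula. So
$q\forces\bot$, which is impossible for a chain.
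\end{proof}

\subsection*{The generic chain}

We define a predicate $J$ of $\GN$, on the sort $V$, by
$\|J(v)\|_\GN=\{(\pi,\{v\})\;;\ \pi\in\Pi\}$. Then $p\forces J(v)$ has the
same value as $\neg\Ch[p\{v\}]$. We put $\mathcal G(v)\equiv\neg J(v)$.

\begin{lem}\label{gen}
The following formulas are valid in $\GN$:\\
\emph{i)} $\mathcal G(u),\mathcal G(v)\to u\sim v$;\\
\emph{ii)} $\forall x\exists v(\mathcal G(v)\land\delta v=x)$.
\end{lem}

\begin{proof}
i) We prove the equivalent formula
$\neg(u\sim v),\mathcal G(u)\to J(v)$. Its first premise is absolute. So we
may argue in $\MM$, assume $\neg(u\sim v)$ and $p\forces\neg J(u)$, and
show that $p\forces J(v)$. Since $\{v\}\{u\}$ is not a chain,
$\{v\}\forces J(u)$. Hence $p\{v\}\forces\bot$, which means that $p\{v\}$
is not a chain. This is $p\forces J(v)$.

ii) By lemma~\ref{cond}(ii), a chain $p$ does not force $J((h(p),x))$. So
no chain forces $\forall\alpha\,J((\alpha,x))$, and
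$\exists\alpha\,\mathcal G((\alpha,x))$ is valid in $\GN$. Finally, the
equation $\delta(\alpha,x)=x$ is true, hence valid.
\end{proof}

\begin{thm}\label{wo}
The following are valid in $\GN$:\\
\emph{i)} the individuals can be well ordered;\\
\emph{ii)} $\mathcal P(\NN)$ can be well ordered. More precisely, there is
a formula $X\prec Y$ which defines a strict linear order on unary
predicates, taken up to agreement on integers, and such that, for every
formula $F$,
\[
\exists X\,F(X)\to
\exists X\bigl(F(X)\land\forall Y(Y\prec X\to\neg F(Y))\bigr).
\]
\end{thm}

\begin{proof}
We argue in $\GN$. The relation $\lhd$ is transitive and well founded, by
lemma~\ref{ground} applied to $\mathcal B$. By lemma~\ref{gen}, it well
orders $\mathcal G$, and $\delta$ maps $\mathcal G$ onto the individuals.
Put $x<y$ if the least preimage of $x$ in $\mathcal G$ precedes that of
$y$. This proves (i).

By theorem~\ref{rpn}, each unary predicate has a least representative for
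$<$. Two predicates have the same one exactly when they agree on integers.
Put $X\prec Y$ if the least representative of $X$ precedes that of $Y$. To
minimize $F$, take the least individual which represents some $X$
satisfying $F$. This proves (ii).
\end{proof}

Dependent choice and the existence of a non trivial ultrafilter on $\NN$
follow from (i) and RPN by their usual proofs: one takes least witnesses
for the former, and uses recursion along $<$ for the latter. These are
deductions in second order logic over the individuals, so both axioms are
valid in $\GN$.

\subsection*{Programs obtained from proofs}

A \emph{formula of analysis} is built from $\bot$, $t=u$ and $Xt$, by means
of $\to$, $\forall x\ii$ and $\forall X$. Here $X$ is unary, and the
function symbols in $t,u$ are recursive.

Let $t$ be a term built from variables and combinators. Its
\emph{compilation} $t^*$ is defined as follows: variables are unchanged,
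each combinator $Z$ becomes $Z^*$, and $(tu)^*=\ta t^*u^*$.

\begin{thm}\label{prog}
Let $F$ be a closed formula which is first order, or is a formula of
analysis. Then $F$ is absolute, and there is a proof-like term $\rho_F$
with the following property. If
\[
x_1:H_1,\dots,x_k:H_k\vdash t:F
\qquad\text{and}\qquad(w_i,\one)\Vvdash H_i\quad(1\le i\le k),
\]
then $\rho_F\,t^*[\vec w/\vec x\,]\Vdash F$ in $\MM$.
\end{thm}

\begin{proof}
For first order formulas, absoluteness is lemma~\ref{abs}. If $F$ is a
formula of analysis, let $F^\dagger$ be the first order formula obtained by
replacing each $Xt$ with $t\eps a_X$ and each $\forall X$ with
$\forall a_X$, where $a_X$ is a new individual variable.

In either model, a subformula is equivalent to its translation, provided
that its free numerical variables are integers and that each $a_X$
represents $X$. This is proved by induction. The atomic case uses
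lemma~\ref{rec}. The case of $\forall X$ uses RPN, and the fact that each
$a$ represents the predicate $n\eps a$. So $F\leftrightarrow F^\dagger$ is
valid in both models, and $F$ is absolute because $F^\dagger$ is.

Let $\rho_F$ be a proof-like realizer of $(\one\forces F)\to F$. The value
of $t$ in $\mathcal B$, when each $x_i$ is given the value $(w_i,\one)$, is
$(t^*[\vec w/\vec x\,],\one)$. By adequacy in $\mathcal B$, it realizes
$F$. By~\eqref{same}, $t^*[\vec w/\vec x\,]\Vdash(\one\forces F)$, and the
result follows.
\end{proof}

The $H_i$ may be the well ordering axioms of theorem~\ref{wo}, RPN,
dependent choice, the ultrafilter axiom, or any absolute formula valid in
$\MM$. For each of these, $w_i$ is a fixed proof-like term, independent of
$F$ and of its proof. Taking $F=\bot$ shows that $\bot$ is not valid in
$\GN$ unless it is valid in $\MM$.

\rem{Every realizer constructed above is obtained from the displayed terms
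by deductions which do not mention the pole. Thus the programs for the well
ordering axioms, and the terms $\rho_F$, are the same for all poles. This
is the uniformity needed to study the behaviour of the extracted programs
by the methods of~\cite{Kr03,Kr09}.}

\end{document}
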